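\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[3]

\begin{document}
\title[Extreme values of zeta on difference sets]{Extreme values of the Riemann zeta function on difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 11K06}

\begin{abstract}
Let $c<\sqrt2$. We prove that, given any $N$ well-spaced points in $[0,T]$ with $N$ large, the function $|\zeta(1/2+it)|$ reaches the size
$\exp\big(c\sqrt{\log N\log\log\log N/\log\log N}\big)$
near one of their differences. If $N$ is at least a fixed power of $T$, then the distance to that difference is bounded, and on the Riemann Hypothesis it is at most $\exp(-\sqrt{\log T/\log\log T})$. If $N\ge T^{1/2+\varepsilon}$, then the same bound with $N/\sqrt T$ in place of $N$ holds unconditionally at a difference itself. The case of equally spaced points already contains the theorem of Bondarenko and Seip and its improvement by de la Bret\`eche and Tenenbaum. The proof combines the resonance method with an eigenvector argument from coding theory.
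\end{abstract}
\maketitle

\section{Introduction}

We show in this paper that values of $\zeta(1/2+it)$ of the largest size known to occur can be found close to any prescribed difference set. Write $\log_2x:=\log\log x$, $\log_3x:=\log\log\log x$, and
\[ \cL(x):=\exp\left(\sqrt{\frac{\log x\log_3x}{\log_2x}}\right). \]

\begin{theorem}\label{main}
Let $0<c<\sqrt2$ and $\kappa>0$. There are positive constants $C=C(c)$ and $N_0=N_0(c,\kappa)$ with the following property. Suppose that $T\ge N\ge N_0$ and that the points $0\le t_1<\cdots<t_N\le T$ satisfy $t_{j+1}-t_j\ge1$. Set $\cD:=\{t_j-t_i:\ i<j\}$.
\begin{itemize}
\item[(a)] There is a real number $t$ at distance $\Delta\le C+6\log(\log T/\log N)$ from $\cD$ such that
\[ \re\zeta\Big(\frac12+it\Big)\ge \cL(N)^c\,N^{\Delta^2/C}. \]
\item[(b)] If $N\ge T^{1/2+\kappa}$, then there is a $t$ in $\cD$ such that
\[ \re\zeta\Big(\frac12+it\Big)\ge \cL\big(N/\sqrt T\big)^c. \]
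\item[(c)] If $N\ge T^\kappa$ and the Riemann Hypothesis holds, then there is a real number $t$ at distance at most $\exp(-\sqrt{\log T/\log_2T})$ from $\cD$ such that
\[ \Big|\zeta\Big(\frac12+it\Big)\Big|\ge \cL(N)^c. \]
\end{itemize}
\end{theorem}

The best earlier bound is due to de la Bret\`eche and Tenenbaum \cite{BT}. They proved that for fixed $0\le\beta<1$,
\begin{equation}\label{record}
\max_{T^\beta\le t\le T}\Big|\zeta\Big(\frac12+it\Big)\Big|\ge \cL(T)^{\sqrt{2(1-\beta)}+o(1)}.
\end{equation}
The first estimate of this shape was found by Bondarenko and Seip \cite{BS1}, with the exponent $\sqrt{\min(1/2,1-\beta)}$, which they raised to $\sqrt{1-\beta}$ in \cite{BS2}. Yang and Zhao \cite{YZ} recently obtained the latter exponent for the real part. Bounds without the factor $\log_3T$ go back to Montgomery \cite{M1}, Balasubramanian and Ramachandra \cite{BR}, and Soundararajan \cite{S}.

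Theorem~\ref{main} contains \eqref{record}. Indeed, let $H\le T$ be large, and take $N=[H^{1-\varepsilon}]$ and $t_j=(j-1)T/N$. The spacing is at least $T^\varepsilon$ while $\Delta\ll\log_2T$, so the point supplied by (a) lies in $[T/H,T]$. Hence
\[ \max_{T/H\le t\le T}\re\zeta\Big(\frac12+it\Big)\ge\cL(H)^{\sqrt2+o(1)},\qquad H\to\infty, \]
uniformly for $T\ge H$. For $H=T^{1-\beta}$ this gives \eqref{record}, and it shows that the maximum may be restricted to a prescribed subset of measure $O(T^{1-\beta})$. The main point of the theorem is that the bound depends only on the number of the points $t_j$, and not on how they are placed. We note also that when $N\ge T^\kappa$, the factor $N^{\Delta^2/C}$ in (a) forces $\Delta=o(1)$ on the Lindel\"of Hypothesis.

Previous results on prescribed discrete sets rely on a summation formula for the set. Li and Radziwi{\l\l} \cite{LR} found values of size $\exp(c\sqrt{\log T/\log_2T})$ on arithmetic progressions, and Gon\c{c}alves, Kerr, Klurman, and Vedana \cite{GKKV} extended this to zero sets of real-rooted trigonometric polynomials. Minelli and Sourmelidis \cite{MS} reached a power of $\cL(T)$ on homogeneous progressions. Part (b) gives $\cL(T)^{1+o(1)}$ on every fixed homogeneous progression, but it needs no such formula. For example, it produces primes $p'<p\le T$ with $|\zeta(1/2+i(p-p'))|\ge\cL(T)^{1+o(1)}$. For \emph{upper} bounds for zeta sums on arbitrary difference sets, see Heath-Brown \cite{HB}.

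We will deduce Theorem~\ref{main} from a general inequality. Let us say that a probability measure $\mu$ with finite support in $[1,T]$ has \emph{level} $N$ if
\begin{equation}\label{level}
\int\frac{d\mu(t)}t\le\frac1N\qquad\text{and}\qquad \int\cos(\omega t)\,d\mu(t)\ge-\frac1N\quad\text{for }|\omega|\le(\log T)^2.
\end{equation}
The first condition implies that $N\le T$.

\begin{theorem}\label{general}
Let $0<c<\sqrt2$, and let $M$ be sufficiently large in terms of $c$. Suppose that $A\ge1$, that $\mu$ is a measure on $[1,T]$ of level $N\ge4AM$, and that the real function $F$ satisfies
\[ F(t)\ge\sum_{k\le2T}\frac{a_k}{\sqrt k}\cos(t\log k)-\frac At,\qquad t\in\supp\mu, \]
where $a_k\ge0$ and $\sum_{k\le2T}a_k/\sqrt k\le A$. Then
\begin{align}
\max_{\supp\mu}F&\ge \cL(M)^c\cdot\min\big\{a_k:\ \log k\le(\log M)^{2/3}\big\}-1,\label{gen1}\\
\max_{\supp\mu}F&\ge c\log\cL(M)\cdot\min\big\{a_p:\ p\le(\log M)^2,\ p\text{ prime}\big\}-1.\label{gen2}
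\end{align}
\end{theorem}

The second condition in \eqref{level} is a quantitative form of the van der Corput property of Kamae and Mend\`es France \cite{KM}; see \cite[Chapter 2]{M2}. It is not confined to difference sets, and we will also apply Theorem~\ref{general} to the sequence $n^\theta$ for nonintegral $\theta>1$.

The proof of Theorem~\ref{general} uses Soundararajan's resonance method \cite{S} with a long resonator, as introduced by Aistleitner \cite{A}. The weights on the primes are those of Bondarenko and Seip \cite{BS1}, and the gain of $\sqrt2$ from allowing the exponents $0,1,2$ is the idea of de la Bret\`eche and Tenenbaum \cite{BT}. These authors bound the mean square of the resonator by merging nearby frequencies, which is not possible for a general measure. We avoid the need for such a bound by taking a Perron eigenvector as the resonator. This device is known from the treatment of Delsarte's linear programming bound \cite{D} by Friedman and Tillich \cite{FT} and by Navon and Samorodnitsky \cite{NS}. It plays the role that complete multiplicativity has in the work of Aistleitner, Mahatab, and Munsch \cite{AMM} on the $1$-line.

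Theorem~\ref{main} strengthens \eqref{record} by prescribing where the large value occurs. It does not increase the exponent on the full interval, where Farmer, Gonek, and Hughes \cite{FGH} conjecture a maximum of larger order. Nor does it give the bound $\cL(N)^c$ exactly on $\cD$, which we expect to hold whenever $N\ge T^\kappa$.

Section~\ref{sec2} contains the proof of Theorem~\ref{general} and two examples of measures of high level. In Section~\ref{sec3} we prove Theorem~\ref{main} and comment on the limits of the method.

\section{Proof of Theorem~\ref{general}}\label{sec2}

We need two lemmas. The first supplies the support of the resonator.

\begin{lemma}\label{lem1}
Let $0<c<\sqrt2$, and let $M$ be sufficiently large. There are a set $\cM$ of at most $M$ positive integers, none exceeding $\exp((\log M)^{3/2})$, and a positive function $f$ on $\cM$ with $\sum_{m\in\cM}f(m)^2\le1$, such that
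\begin{align}
\sum_{\log k\le(\log M)^{2/3}}\frac1{\sqrt k}\sum_{m,\,km\in\cM}f(m)f(km)&\ge\cL(M)^c,\label{sum1}\\
\sum_{p\le(\log M)^2}\frac1{\sqrt p}\sum_{m,\,pm\in\cM}f(m)f(pm)&\ge c\log\cL(M).\label{sum2}
\end{align}
\end{lemma}

The second turns a lower bound for a quadratic form into an inequality that holds at each frequency separately.

\begin{lemma}\label{lem2}
Let $D(t)=\sum_{k\le K}b_k\cos(t\log k)$ with $b_k\ge0$, and let $\cM$ be a nonempty finite set of positive integers. Suppose that
\[ \lambda\le\sum_{k\le K}b_k\sum_{m,\,km\in\cM}f(m)f(km) \]
for some real $f$ with $\sum_{m\in\cM}f(m)^2\le1$. Then there is a Dirichlet polynomial $R(t)=\sum_{m\in\cM}r(m)m^{-it}$, with $r(m)\ge0$ and $\sum r(m)^2=1$, such that $(D(t)-\lambda)|R(t)|^2$ is a linear combination with nonnegative coefficients of the functions $\cos(t\log(km/n))$, where $k\le K$ and $m,n\in\cM$.
\end{lemma}

Let us see how Theorem~\ref{general} follows. Put $K=2T$ and $b_k=a_k/\sqrt k$, and define $\lambda\ge0$ so that $\lambda-1$ is the right-hand side of \eqref{gen1} or of \eqref{gen2}. In both cases Lemma~\ref{lem1} shows that Lemma~\ref{lem2} applies. The function
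\[ G(t):=(D(t)-\lambda+1)|R(t)|^2 \]
is then a cosine polynomial with nonnegative coefficients, and its constant term is at least $\sum r(m)^2=1$. Since $M\le N\le T$, its frequencies are at most $\log2T+(\log M)^{3/2}\le(\log T)^2$ in modulus. By the Cauchy--Schwarz inequality, $|R(t)|^2\le M$. The sum of the coefficients of $G$ is therefore $G(0)\le2AM$, and \eqref{level} gives
\[ \int(F-\lambda+1)|R|^2\,d\mu\ge\int G\,d\mu-AM\int\frac{d\mu(t)}t\ge1-\frac{3AM}N>0. \]
Thus $F>\lambda-1$ somewhere on $\supp\mu$, as required.

\begin{proof}[Proof of Lemma~\ref{lem1}]
Fix $\alpha$ and $\tau$ with $2\alpha>c$ and $2\alpha^2<\tau<1$. Set $y:=\log M\log_2M$ and $u_p:=\log(p/y)$, and let $P$ be the set of primes with
\[ \log_3M\le u_p\le\frac{\log_2M}{\log_3M}. \]
These primes have size $(\log M)^{1+o(1)}$. The prime number theorem yields
\[ \sum_{p\in P}\frac1{pu_p}=(1+o(1))\int_{\log_3M}^{\log_2M/\log_3M}\frac{du}{u(u+\log y)}=(1+o(1))\frac{\log_3M}{\log_2M}. \]
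For $p$ in $P$, define
\[ g_p:=\alpha\sqrt{\frac y{\log_3M}}\,\frac1{\sqrt p\,u_p}=\frac{\alpha e^{-u_p/2}}{u_p\sqrt{\log_3M}}. \]
Uniformly in $p$, we have $g_p=o(1)$, $p^{-1/2}=o(g_p)$, and $\log(g_p^{-2})=(1+o(1))u_p$. It follows that
\begin{equation}\label{gain}
\sum_{p\in P}\frac{2g_p}{\sqrt p}=(2\alpha+o(1))\log\cL(M)
\end{equation}
and that
\begin{equation}\label{entropy}
\sum_{p\in P}2g_p^2\log(g_p^{-2})=(2\alpha^2+o(1))\log M,\qquad\sum_{p\in P}g_p^2=o(\log M).
\end{equation}

We define $f$ on the integers $m=\prod_{p\in P}p^{e_p}$ with $e_p\in\{0,1,2\}$ by
\[ f(m):=\prod_{e_p=1}\sqrt{1-2g_p^2}\ \prod_{e_p\ne1}g_p. \]
All these integers satisfy $\log m\le(\log M)^{1+o(1)}$, and $\sum_mf(m)^2=1$. Set
\[ \cM:=\{m:\ f(m)^2\ge M^{-1}\},\qquad\cM_0:=\{m:\ f(m)^2\ge M^{-\tau}\}. \]
Then $\cM_0\subset\cM$ and $|\cM|\le M$.

We will use the following observation twice. Suppose that the exponents $e_p$ are independent random variables, and that $e_p\ne1$ with probability at most $(2+o(1))g_p^2$, uniformly in $p$. Then $m$ is in $\cM_0$ with probability $1-o(1)$. Indeed, by \eqref{entropy},
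\[ \log\big(f(m)^{-2}\big)\le o(\log M)+\sum_{e_p\ne1}\log(g_p^{-2}). \]
The last sum has mean at most $(2\alpha^2+o(1))\log M$ and variance $O(\log M\log_2M)$, so the observation follows from Chebyshev's inequality.

To prove \eqref{sum1}, give each pair $(m,n)$ with $m\mid n$ the weight $f(m)f(n)\sqrt{m/n}$. By \eqref{gain}, the total weight is
\[ \prod_{p\in P}\Bigg(1+\frac{2g_p\sqrt{1-2g_p^2}}{\sqrt p}+\frac{g_p^2}p\Bigg)=\cL(M)^{2\alpha+o(1)}. \]
After normalization we obtain a probability distribution under which the pairs of exponents at different primes are independent. The exponent of $p$ in $m$ differs from $1$ with probability at most
\[ 2g_p^2+\frac{g_p}{\sqrt p}+\frac{g_p^2}p=(2+o(1))g_p^2, \]
and the same is true for $n$. Moreover, the mean of $\log(n/m)$ is at most
\[ \sum_{p\in P}\Big(\frac{2g_p}{\sqrt p}+\frac{2g_p^2}p\Big)\log p=(\log M)^{1/2+o(1)}. \]
By the observation and Markov's inequality, the pairs with $m,n\in\cM$ and $\log(n/m)\le(\log M)^{2/3}$ carry a proportion $1-o(1)$ of the total weight. This proves \eqref{sum1}.

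To prove \eqref{sum2}, choose $m$ with probability $f(m)^2$. By the observation, the event that $m\in\cM_0$ and $e_p=1$ has probability $1-o(1)$, uniformly for $p$ in $P$. On this event, $f(pm)=f(m/p)\ge g_pf(m)$. Since $g_p^2\ge M^{\tau-1}$, both $pm$ and $m/p$ then belong to $\cM$. Keeping only the pairs $(m/p,m)$ and $(m,pm)$ that arise in this way, we see that the left-hand side of \eqref{sum2} is at least $(1-o(1))\sum_{p\in P}2g_p/\sqrt p$. We conclude by \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Put $b_x:=0$ for every positive rational $x$ that is not an integer in $[1,K]$, and set $Q(x,n):=(b_{x/n}+b_{n/x})/2$. The matrix $(Q(m,n))_{m,n\in\cM}$ is symmetric with nonnegative entries, and its quadratic form at $f$ is the double sum in the statement. Its largest eigenvalue $\lambda^*$ is nonnegative, and hence at least $\lambda$. By the Perron--Frobenius theorem, $\lambda^*$ has a unit eigenvector $r$ with nonnegative entries. For the corresponding $R$,
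\[ D(t)R(t)=\sum_x\Big(\sum_{n\in\cM}Q(x,n)r(n)\Big)x^{-it}, \]
where $x$ runs over the rationals $k^{\pm1}m$ with $k\le K$ and $m\in\cM$. All coefficients here are nonnegative, and the one at $x\in\cM$ equals $\lambda^*r(x)$. Thus $(D-\lambda)R$ has nonnegative coefficients as well. We finish by multiplying by $\overline{R(t)}$ and taking real parts.
\end{proof}

We end this section with the two families of measures to which Theorem~\ref{general} will be applied.

\begin{lemma}\label{lem3}
\textup{(i)} If $N\ge3$, then the set $\cD$ of Theorem~\ref{main} carries a measure of level $N/(4\log N)$.

\textup{(ii)} If $\theta>1$ is not an integer, then there is a $\kappa>0$ such that for all large $T$, the set $\{n^\theta:\ 1\le n\le T^{1/\theta}\}$ carries a measure of level $T^\kappa$.
\end{lemma}

\begin{proof}
(i) Let $\mu$ be the distribution of $t_j-t_i$ for a uniformly chosen pair $i<j$. Since $t_j-t_i\ge j-i$, we have $\int t^{-1}d\mu\le2(1+\log N)/N$. Also,
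\[ \int\cos(\omega t)\,d\mu(t)=\frac{\big|\sum_je^{i\omega t_j}\big|^2-N}{N(N-1)}\ge-\frac1{N-1}. \]

(ii) Set $X:=T^{1/\theta}$ and $w(x):=\theta x^{\theta-1}(1-x^\theta/T)$, and let
\[ S(\omega):=\sum_{n\le X}w(n)\cos(\omega n^\theta). \]
The total variation of $w$ on $[0,X]$ is $O(T/X)$. If $0\le\omega\le X^{1-\theta}/\theta$, then the derivative of $\omega x^\theta$ is monotone and at most $1$ on $[0,X]$. Hence \cite[Lemma 4.8]{T} and partial summation give
\[ S(\omega)=\int_0^T\Big(1-\frac tT\Big)\cos(\omega t)\,dt+O(T/X). \]
The integral is nonnegative, and it equals $T/2$ when $\omega=0$.

Now let $X^{1-\theta}/\theta<\omega\le(\log T)^2$. The terms with $n\le X^{1-1/(3\theta)}$ contribute $O(TX^{-1/3})$. For $X^{1-1/(3\theta)}\le Y\le X$, we have $\omega Y^\theta=Y^v$ with $1/2\le v\le\theta+1$. Choose the integer $k\ge2$ with $1/2<k-v\le3/2$, and put $J:=2^{k-1}$. Because $\theta$ is not an integer, the $k$th derivative of $\omega x^\theta$ has modulus $\asymp Y^{v-k}$ on $[Y,2Y]$. By van der Corput's estimate \cite[Theorems 5.9 and 5.13]{T}, the sum of $\exp(i\omega n^\theta)$ over any subinterval of $[Y,2Y]$ is
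\[ \ll Y^{1-1/(4J-4)}+Y^{1-2/J+3/(4J-4)}\ll Y^{1-\varepsilon}, \]
where $0<\varepsilon<1/3$ depends only on $\theta$. Partial summation then gives $S(\omega)\ll TX^{-\varepsilon}$. Finally, $\sum_{n\le X}w(n)n^{-\theta}\ll\log T$. The measure with mass $w(n)/S(0)$ at $n^\theta$ therefore has level $T^\kappa$ for any fixed $\kappa<\varepsilon/\theta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

To apply Theorem~\ref{general}, we must bound the zeta function from below by a cosine polynomial with nonnegative coefficients. The sum $A$ of these coefficients reduces the length of the resonator from $N$ to about $N/A$. Our starting point is the formula
\begin{equation}\label{approx}
\zeta\Big(\frac12+it\Big)=\sum_{k\le2T}k^{-1/2-it}-\frac{(2T)^{1/2-it}}{1/2-it}+O(T^{-1/2}),\qquad|t|\le2T,
\end{equation}
from \cite[Theorem 4.11]{T}. As it stands, it has $A\asymp\sqrt T$, and this will give part (b). For the other two parts we need $A$ to be a small power of $N$.

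Unconditionally, we achieve this by a convolution, as in \cite{BS2}. Since the large value has to stay near $\cD$, we use a compactly supported kernel of the kind constructed by Ingham \cite{I}.

\begin{lemma}\label{lem4}
Let $J$ be an integer with $4\le J\le\log2T$, and set $W:=2+6\log((\log2T)/J)$. There are a probability measure $\nu$ on $[-W,W]$ and numbers $a_k\ge0$ such that for $1\le t\le T$ and $T$ large,
\begin{equation}\label{conv}
\int\re\zeta\Big(\frac12+i(t+h)\Big)d\nu(h)\ge\sum_{k\le2T}\frac{a_k}{\sqrt k}\cos(t\log k)-\frac{11e^J}t-1.
\end{equation}
Moreover, $\sum_{k\le2T}a_k/\sqrt k\le11e^J$, we have $a_k\ge\exp(-20(\log k)^2/J)$ when $\log k\le J/e$, and
\begin{equation}\label{gauss}
\int e^{Jh^2/28}\,d\nu(h)\le\sqrt2.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[ \psi(x):=\prod_{J\le j\le\log2T}\frac{\sin(ex/j)}{ex/j} \]
is the characteristic function of a sum of independent random variables, uniformly distributed on the intervals $[-e/j,e/j]$. This sum has variance at most $e^2/(3J-3)<1$, so that $|\psi'|\le1$. Let $\nu$ be the law of the sum of two independent copies of it. Then $\nu$ has characteristic function $\psi^2$, and it is supported in $[-W,W]$ because $2e\sum_j1/j\le W$. We set $a_k:=\psi(\log k)^2$.

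Each factor of $\psi(x)$ with $j\le x$ has modulus at most $1/e$. Therefore
\begin{equation}\label{decay}
|\psi(x)|\le\min(1,e^{J-x}),\qquad x\le\log2T,
\end{equation}
and so $\sum a_k/\sqrt k\le e^J\zeta(3/2)$. The lower bound for $a_k$ follows from the inequality $(\sin z)/z\ge e^{-z^2}$ for $|z|\le1$. Next, $(\sinh z)/z\le e^{z^2/6}$ gives $\int e^{sh}d\nu(h)\le e^{7s^2/(2J)}$ for real $s$. Averaging this over a centered Gaussian variable $s$ of variance $J/14$, we get \eqref{gauss}.

Finally, we integrate \eqref{approx} at $t+h$ against $\nu$ and take real parts. The second term on the right of \eqref{approx} is $-\int_{-\infty}^{\log2T}e^{x/2-itx}dx$, so it becomes
\[ -\int_{-\infty}^{\log2T}e^{x/2}\psi(x)^2\cos(tx)\,dx. \]
By integration by parts and \eqref{decay}, the modulus of this integral is at most
\[ \frac1t\Big(e^J+\frac52\int_{-\infty}^{\log2T}e^{x/2}|\psi(x)|\,dx\Big)\le\frac{e^J+10e^{J/2}}t. \]
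This proves \eqref{conv}.
\end{proof}

On the Riemann Hypothesis we work with $\log|\zeta|$ instead. Lower bounds for it by Dirichlet polynomials are familiar from Selberg's method \cite[\S14.21]{T} and from the work of Carneiro and Chandee \cite{CC}. What matters for us is that the loss caused by zeros near $t$ is controlled by a polynomial whose coefficients have the favorable sign.

\begin{lemma}\label{lem5}
Assume the Riemann Hypothesis. Let $x\ge e^2$, $\eta:=1/\log x$, $0<\delta\le\eta/2$, and $B:=2\log(1/\delta)+4$. There are numbers $0\le a_k\le9B$, with $a_p\ge p^{-\eta}$ for all primes $p\le x$, such that for $t\ge1$,
\[ \max_{|h|\le\delta}\log\Big|\zeta\Big(\frac12+i(t+h)\Big)\Big|\ge\sum_{k\le x^2}\frac{a_k}{\sqrt k}\cos(t\log k)-C_0B\Big(\eta\log2t+\frac xt\Big), \]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\rho=1/2+i\gamma$ run over the nontrivial zeros, with multiplicity. Put $\sigma_1:=1/2+\eta$ and $\Lambda_x(k):=\Lambda(k)\min(1,\log(x^2/k)/\log x)$, and set
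\[ Z:=\sum_\gamma\frac\eta{\eta^2+(t-\gamma)^2},\qquad Y:=\sum_{k\le x^2}\frac{\Lambda_x(k)}{k^{\sigma_1}}\cos(t\log k). \]
Selberg's formula \cite[Theorem 14.20]{T} states that
\begin{align*}
\frac{\zeta'}\zeta(s)={}&-\sum_{k\le x^2}\frac{\Lambda_x(k)}{k^s}+\eta\,\frac{x^{2(1-s)}-x^{1-s}}{(1-s)^2}\\
&+\eta\sum_{q\ge1}\frac{x^{-2q-s}-x^{-2(2q+s)}}{(2q+s)^2}+\eta\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2}.
\end{align*}
For $s=\sigma+it$ with $\sigma\ge\sigma_1$, it gives
\begin{equation}\label{selberg}
\Big|\frac{\zeta'}\zeta(s)+\sum_{k\le x^2}\frac{\Lambda_x(k)}{k^s}\Big|\le x^{1/2-\sigma}\big(2Z+O(x/t)\big).
\end{equation}
By the Hadamard factorization, $\re(\zeta'/\zeta)(\sigma_1+it)=Z+O(\log2t)$. Thus \eqref{selberg} at $\sigma=\sigma_1$ shows that $(1-2/e)Z\le-Y+O(\log2t+x/t)$. Since $Z\ge0$ and $1-2/e>1/4$, we get
\begin{equation}\label{zeros}
-Z\ge4Y-O(\log2t+x/t).
\end{equation}
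Integrating \eqref{selberg} over $\sigma\ge\sigma_1$, we also find that
\begin{equation}\label{offline}
\log|\zeta(\sigma_1+it)|\ge\sum_{2\le k\le x^2}\frac{\Lambda_x(k)}{k^{\sigma_1}\log k}\cos(t\log k)-\eta Z-O(x/t).
\end{equation}

It remains to pass to the critical line. We use the Hadamard product for the completed zeta function $\xi$, and the fact that the logarithmic derivative of $\xi/\zeta$ is $O(\log2t)$ in the region concerned. For $|h|\le\delta$, this gives
\[ \frac12\sum_{\pm}\log\Big|\zeta\Big(\frac12+i(t\pm h)\Big)\Big|=\log|\zeta(\sigma_1+it)|+\sum_\gamma\frac12\log\frac{|(t-\gamma)^2-h^2|}{(t-\gamma)^2+\eta^2}+O(\eta\log2t). \]
No term of the last sum is positive, so we may average over $|h|\le\delta$ term by term. Write $z=t-\gamma$ and $v=\eta^2/(\eta^2+z^2)$. If $|z|\ge\eta$, then the term is at least $-\eta^2/z^2\ge-2v$. If $|z|<\eta$, then $v>1/2$. In this case, since the mean of $\log|z+h|$ is at least $\log\delta-1$, the mean of the term is at least $\log\delta-3/2$. In both cases the mean is at least $-(B-1)v$. As $\sum_\gamma v=\eta Z$, we conclude that
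\[ \max_{|h|\le\delta}\log\Big|\zeta\Big(\frac12+i(t+h)\Big)\Big|\ge\log|\zeta(\sigma_1+it)|-(B-1)\eta Z-O(\eta\log2t). \]
Inserting first \eqref{offline} and then \eqref{zeros}, we obtain the lemma with $a_1:=0$ and
\[ a_k:=\frac{\Lambda_x(k)}{k^\eta}\Big(\frac1{\log k}+4B\eta\Big)\le1+8B,\qquad2\le k\le x^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove (a), (b), and (c) with $\cD$ replaced by the support of an arbitrary measure $\mu$ on $[1,T]$ of level $N$. By Lemma~\ref{lem3}(i) this suffices, since the change from $N$ to $N/(4\log N)$ is absorbed by adjusting $c$, $\kappa$, and $C$. Fix $c'<\sqrt2$ and $0<\varepsilon<1/4$ such that $c'\sqrt{1-2\varepsilon}>c$. We apply Theorem~\ref{general} with $c'$ in place of $c$.

For (a), take $J:=\lceil\varepsilon\log N\rceil$ in Lemma~\ref{lem4}, and let $F(t)-1$ be the left-hand side of \eqref{conv}. We may choose $A=11e^J$ and $M=N^{1-2\varepsilon}$, because then $4AM\le N$ for large $N$. The minimum in \eqref{gen1} is at least $\exp(-O((\log N)^{1/3}))=\cL(N)^{o(1)}$. Hence there is a $t_0$ in $\supp\mu$ with
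\[ \int\re\zeta\Big(\frac12+i(t_0+h)\Big)d\nu(h)\ge\cL(N)^{c'\sqrt{1-2\varepsilon}+o(1)}\ge2\cL(N)^c. \]
Comparing this with \eqref{gauss}, we find an $h$ with $|h|\le W$ and
\[ \re\zeta\Big(\frac12+i(t_0+h)\Big)\ge\cL(N)^ce^{Jh^2/28}\ge\cL(N)^cN^{\varepsilon h^2/28}. \]
This proves (a) with $t=t_0+h$, since
\[ \Delta\le|h|\le W\le2+6\log(2/\varepsilon)+6\log(\log T/\log N). \]

For (b), let $F(t):=\re\zeta(1/2+it)+1$. By \eqref{approx}, Theorem~\ref{general} applies with $a_k=1$, $A=3\sqrt T$, and $M=N/(12\sqrt T)$. Since $M\ge T^\kappa/12$, the assertion follows from \eqref{gen1}.

For (c), we use Lemma~\ref{lem5} with $x:=N^\varepsilon$ and $\delta:=\exp(-\sqrt{\log T/\log_2T})$, and we put $a_k:=0$ for $k>x^2$. Let
\[ F(t):=\max_{|h|\le\delta}\log\Big|\zeta\Big(\frac12+i(t+h)\Big)\Big|+C_0B\eta\log2T. \]
Because $N\ge T^\kappa$, the last term is $O(\sqrt{\log T/\log_2T})=o(\log\cL(N))$. We may take $A=(18+C_0)Bx$ and $M=N^{1-2\varepsilon}$, and the minimum in \eqref{gen2} is at least $1-o(1)$. Thus
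\[ \max_{\supp\mu}F\ge\big(c'\sqrt{1-2\varepsilon}+o(1)\big)\log\cL(N), \]
which gives (c).
\end{proof}

Since the proof used only the level of $\mu$, Lemma~\ref{lem3}(ii) yields the following result for an explicit sparse sequence.

\begin{corollary}
Suppose that $\theta>1$ is not an integer. There are positive constants $c$ and $C$, depending on $\theta$, such that for every large $T$ we can find a positive integer $n\le T^{1/\theta}$ and a real number $t$ with $|t-n^\theta|\le C$ and $\re\zeta(1/2+it)\ge\cL(T)^c$.
\end{corollary}

We finish with two remarks on the limits of the method. First, removing the factor $\sqrt T$ from (b) would show that the differences of $T^\kappa$ well-spaced points in $[0,T]$ cannot all be ordinates of zeros on the critical line. To our knowledge this is open for $\kappa<1/2$. Van Frankenhuijsen's bound \cite{vF} for the length of a progression of zeros also stops at $N\asymp\sqrt T$. Second, a measure supported in $[T,2T]$ has level at most $2$, as the choice $\omega=2\pi/(3T)$ shows. Theorem~\ref{general} therefore does not decide whether every dyadic interval contains a value of size $\cL(T)^c$.

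\end{document}
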